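\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\dot H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Non--existence of a Brinkman law for compressible viscous fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

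\begin{abstract}
An incompressible fluid flowing past holes of size $\ep^3$ and mutual distance $\ep$ obeys Brinkman's law as $\ep\to0$, whatever the shape of the holes. We show that this theorem has no counterpart for the three--dimensional compressible Navier--Stokes system at fixed Mach number. For any viscosity coefficients there is a smooth hole, diffeomorphic to a ball and arbitrarily close to a ball in the Hausdorff distance, for which stationary solutions with the same mass and the same driving force converge to a whole interval of different velocities. Hence no friction term depending on the limit density and velocity, even a nonlinear or nonlocal one, describes all limits of weak solutions of the stationary or the evolutionary problem. The result covers every increasing superlinear pressure law. It also rules out a Darcy law for holes of size $\ep^\alpha$, $2<\alpha<3$. The cause is a drop of strongly compressed fluid held by the flow next to each hole. Its mass and energy are negligible, but its effect on the drag is not.
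\end{abstract}

\section{Introduction}

The density $\vr$ and the velocity $u$ of a barotropic viscous fluid driven by a constant force $fe_3$ are governed by the system
\begin{gather}
\partial_t\vr+\Div(\vr u)=0, \label{i1}\\
\partial_t(\vr u)+\Div(\vr u\otimes u)+\nabla p(\vr)=\Div\mathbb S(\nabla u)+\vr fe_3, \label{i2}
\end{gather}
where
\[
\mathbb S(\nabla u)=\mu\Big(\nabla u+\nabla^{T}u-\frac23\Div u\,\mathbb I\Big)+\eta\Div u\,\mathbb I,\qquad \mu>0,\ \eta\ge0 .
\]
Thus $\Div\mathbb S(\nabla u)=\LL u$, with the Lam\'e operator
\[
\LL=\mu\Delta+(\nu-\mu)\nabla\Div,\qquad \nu=\tfrac43\mu+\eta>\mu .
\]
About the pressure we assume only that, for some $\vr_{\max}\in(0,\infty]$,
\begin{equation}\label{i3}
p\in C[0,\vr_{\max})\ \text{is strictly increasing},\qquad p(0)=0,\qquad \lim_{\vr\to\vr_{\max}}\frac{p(\vr)}{\vr}=\infty .
\end{equation}
This includes $p=\vr^\gamma$ for all $\gamma>1$, and the hard--sphere laws.

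We ask what becomes of this system in a domain containing many small holes. For holes of critical size, the incompressible theory of Allaire \cite{A1}, and its extension to non--homogeneous heat conducting fluids by Feireisl, Lu and Sun \cite{FLS}, suggest a limit momentum equation
\begin{equation}\label{i4}
\partial_t(\vr u)+\Div(\vr u\otimes u)+\nabla p(\vr)+\mathcal F[\vr,u]=\LL u+\vr fe_3
\end{equation}
with a Brinkman term $\mathcal F[\vr,u]=\mathbb Du$. We prove that, in general, no choice of $\mathcal F$ is correct.

\subsection{Perforated domain}

Let $\Omega=\R^3/\mathbb Z^3$ and $1/\ep\in\mathbb N$, and write $B_t=\{|y|<t\}$. Given the closure $K\subset B_{3/4}$ of a smooth domain and an exponent $\alpha>1$, we put
\begin{equation}\label{i5}
\Omega_\ep=\Omega\setminus\bigcup_{k\in\mathbb Z^3}(\ep k+\ep^\alpha K),\qquad u|_{\partial\Omega_\ep}=0 .
\end{equation}
The critical case is $\alpha=3$. For $\alpha<3$ the expected size of the velocity is $\ep^{3-\alpha}$. Densities and velocities are always extended by zero to the holes.

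\subsection{Weak solutions}

By a \emph{stationary weak solution of mass $m$} we mean a pair $\vr\in L^2(\Omega)$, $u\in W^{1,2}(\Omega;\R^3)$, vanishing on the holes, with $0\le\vr<\vr_{\max}$, $p(\vr)\in L^1(\Omega)$ and $\int_\Omega\vr=m$, such that
\begin{gather}
\Div(\vr u)=0\ \text{ in }\mathcal D'(\Omega),\qquad
\Div(\vr u\otimes u)+\nabla p(\vr)=\LL u+\vr fe_3\ \text{ in }\mathcal D'(\Omega_\ep),\label{i6}\\
\int_\Omega\mathbb S(\nabla u):\nabla u\le\int_\Omega\vr f u_3 .\label{i7}
\end{gather}
By the DiPerna--Lions lemma \cite{DL}, the continuity equation then holds also in the renormalized sense.

The solutions constructed below have $\operatorname{ess\,sup}\vr<\vr_{\max}$ and satisfy \eqref{i7} with equality. Viewed as functions independent of time, they are therefore renormalized finite energy weak solutions of the evolutionary problem \eqref{i1}, \eqref{i2}, \eqref{i5}. The energy density is
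\[
\tfrac12\vr|u|^2+P(\vr),\qquad P(\vr)=\vr\int_m^\vr\frac{p(z)}{z^2}\,dz .
\]

\subsection{Main result}

Let $\HH=\{\varphi\in L^6(\R^3;\R^3):\nabla\varphi\in L^2\}$ and
\[
\E(v,\varphi)=\int\mu\nabla v:\nabla\varphi+(\nu-\mu)\Div v\Div\varphi .
\]
The relevant \emph{model problem} is not the Stokes problem but
\begin{equation}\label{i8}
\LL V=0\ \text{ in }\R^3\setminus K,\qquad V=0\ \text{ on }K,\qquad V\in e_3+\HH .
\end{equation}
Its drag coefficient is $M=\E(V,V)>0$.

\begin{Theorem}\label{T1}
Let $\mu>0$, $\eta\ge0$ and $0<d<1/4$. There exist a smooth compact set $K$, diffeomorphic to a closed ball, with $\overline B_{1/2}\subset K\subset B_{1/2+d}$, and a number $\theta_0\in(0,1)$, with the following property.

Let $2<\alpha\le3$, let $p$ satisfy \eqref{i3}, let $0<m<\vr_{\max}$ and $f>0$, and let $U$ be any number such that
\begin{equation}\label{i9}
(1-\theta_0)\,mf\le MU\le mf .
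\end{equation}
Then for every sufficiently small $\ep$ there is a stationary weak solution $(\vr_\ep,u_\ep)$ of mass $m$ in $\Omega_\ep$, with $\operatorname{ess\,sup}\vr_\ep<\vr_{\max}$ and with equality in \eqref{i7}, such that, as $\ep\to0$,
\begin{gather*}
\vr_\ep\to m\ \text{ in }L^2(\Omega),\qquad \ep^{\alpha-3}u_\ep\to Ue_3\ \text{ in }L^6(\Omega;\R^3),\\
p(\vr_\ep)\to p(m)\ \text{ in }L^t(\Omega)\ \text{ for }1\le t<2,\qquad P(\vr_\ep)\to P(m)\ \text{ in }L^1(\Omega).
\end{gather*}
If $\alpha=3$, then also $u_\ep\to Ue_3$ weakly in $W^{1,2}(\Omega;\R^3)$.
\end{Theorem}

In particular the limit velocity is not determined by the limit density and the force, as a Darcy law would require. Nor is the force determined by the limit fields.

\begin{Corollary}\label{C1}
Let $K$ be as above, let $\alpha=3$, and let $p$ satisfy \eqref{i3}. There is no map $(\vr,u)\mapsto\mathcal F[\vr,u]$ such that, for all constants $f$, the limits of finite energy weak solutions of \eqref{i1}, \eqref{i2}, \eqref{i5} satisfy \eqref{i4}. This remains true if one admits only initial data whose density, momentum and energy converge strongly, and if one passes to a subsequence in $\ep$. The same holds for the stationary problem.
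\end{Corollary}

\begin{proof}
Fix $m$ and $U>0$. Apply Theorem \ref{T1} with $f_1=MU/m$ and with $f_2=f_1/(1-\theta_0)$. Both families converge to $(m,Ue_3)$, together with their momenta and energies. Equation \eqref{i4} would give $mf_1e_3=\mathcal F[m,Ue_3]=mf_2e_3$.
\end{proof}

For incompressible fluids the limit is Darcy's law if $\alpha<3$, Brinkman's law if $\alpha=3$, and the unperturbed system if $\alpha>3$, for any smooth shape $K$ \cite{A1,A2}. The critical result survives a variable density and a temperature dependent viscosity \cite{FLS}; see Pan and Wang \cite{PW} for a quantitative version. For compressible fluids, sufficiently small holes are known to have no effect \cite{FL,DFL,LS,OP}. Darcy's law was derived by Masmoudi \cite{Ma} for $\alpha=1$ and recently by Lu \cite{Lu} for stationary flows with $1<\alpha<3/2$. The remaining sizes up to the critical one have been treated when the Mach number tends to zero, by H\"ofer, Kowalczyk and Schwarzacher \cite{HKS} for $\alpha<3$ and by Bella and Oschmann \cite{BO} for $\alpha=3$. At fixed Mach number the problem is recorded as open in \cite{Lu,OW}. Theorem \ref{T1} answers it in the negative for $2<\alpha\le3$, in the usual generality of smooth simply connected holes and finite energy weak solutions.

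The mechanism is as follows. Take $\alpha=3$. Near a hole the viscous stress has size $\ep^{-3}$, so a pressure of size one cannot resist compression, and the local flow solves \eqref{i8}. Since $V$ is not solenoidal, it may have an attracting stagnation point. Such a point can hold a drop of fluid with pressure of size $\ep^{-3}$. The drop changes the drag at leading order, and its size is a free parameter that cannot be seen in the limit fields.

Let us make the scope of the result precise. We work with periodic boundary conditions, and the hole is specially designed. Our solutions contain vacuum in thin channels along the rows of holes. These channels are kept open by the flow itself, and their total volume tends to zero. We do not decide what happens for exactly spherical holes, or for solutions issuing from fixed smooth positive initial data. It is known that vacuum can cause non--uniqueness of static states in a fixed domain, see \cite{Er}. Here, by contrast, the limit density is a positive constant and the non--uniqueness concerns the friction law.

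In Section \ref{p} we construct the hole. Section \ref{u} contains estimates for a linearized momentum equation, uniform in $\ep$. In Section \ref{a} we solve the nonlinear problem and pass to the limit. We borrow three ideas: the approximation of a friction term by small holes, due to Cioranescu and Murat \cite{CM} (see Jing \cite{Ji} for the Lam\'e system); the effective viscous flux of Lions \cite{Li}; and a truncation of the density which is afterwards shown to be inactive, as in Mucha and Pokorn\'y \cite{MP}.

\section{Preliminaries -- the model problem}\label{p}

The fundamental solution of $-\LL$ is the Kelvin matrix
\[
\Gamma(y)=c_+\frac{\mathbb I}{|y|}+c_-\frac{y\otimes y}{|y|^3},\qquad c_\pm=\frac1{8\pi}\Big(\frac1\mu\pm\frac1\nu\Big)>0 .
\]
It satisfies $\Div(\Gamma e_j)=\partial_j\psi$, where $\psi=1/(4\pi\nu|y|)$. We write $y'=(y_1,y_2)$ and $r=|y'|$.

Let $\mathcal G$ be the group of order eight generated by the reflections $y_1\mapsto-y_1$ and $y_1\leftrightarrow y_2$. Sets and scalar functions are called \emph{symmetric} if they are $\mathcal G$--invariant, and vector fields if $v(gy)=gv(y)$ for $g\in\mathcal G$. A \emph{sink} of a vector field is a zero at which the symmetric part of the gradient is negative definite.

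If $K$ is symmetric, so is $V$. The distribution $\LL V$ is supported in $K$ and annihilates fields vanishing on $K$. Hence
\begin{equation}\label{p1}
\E(V,\varphi)=\av{\LL V,c}=Mc_3\qquad\text{if }c\in\R^3,\ \varphi\in c+\HH,\ \varphi=0\text{ on }K .
\end{equation}
We also define
\[
\sigma(V)=-\av{\LL V,\,y_1e_1} .
\]
As we shall see, $\sigma(V)>0$ means that distant streamlines are moved away from the $y_3$--axis when they pass the hole.

\begin{Definition}
A symmetric hole $K\subset B_{3/4}$ is \emph{trapping} if the solution $V$ of \eqref{i8} has a sink in $B_{3/4}\setminus K$ and $\sigma(V)>0$.
\end{Definition}

\begin{Proposition}\label{P1}
For every $0<d<1/4$ there is a smooth trapping hole $K$, diffeomorphic to a closed ball, with $\overline B_{1/2}\subset K\subset B_{1/2+d}$.
\end{Proposition}

We first work with permeable obstacles. A \emph{coefficient} is a bounded compactly supported function $b\ge0$. We denote by $V[K,b]$ the minimizer of $\E(X,X)+\int b|X|^2$ among the fields $X\in e_3+\HH$ vanishing on $K$.

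\subsection{Creating a sink}

Let $\mathcal A$ be the set of pairs $(b,X)$, where $b$ is a coefficient, $X\in c+\HH$ for some $c\in\R^3$, and $\LL X=bX$ in $\R^3$. The field $X$ is determined by $b$ and $c$. The set $\mathcal A$ is invariant under rigid motions and under the scalings
\[
(b,X)\mapsto\big(t^2b(t\,\cdot),\ \lambda X(t\,\cdot)\big),\qquad t>0,\ \lambda\in\R .
\]
If $(b,X)\in\mathcal A$ and $b+\beta$ is another coefficient, then $(b+\beta,X+W)\in\mathcal A$, where
\begin{equation}\label{p2}
W\in\HH,\qquad(-\LL+b+\beta)W=-\beta X,\qquad\|\nabla W\|_{L^2}\le C\|\beta X\|_{L^{6/5}},
\end{equation}
and $C$ depends only on $\mu$.

\begin{Lemma}\label{L1}
There is a pair $(b_*,X_*)\in\mathcal A$ such that $X_*$ has a sink outside $\supp b_*$.
\end{Lemma}

\begin{proof}
Call a matrix $A$ \emph{attainable} if there are $(b_n,X_n)\in\mathcal A$ with $b_n\to0$ and $X_n\to Ay$ locally uniformly. The attainable matrices form a closed set, invariant under multiplication by real numbers. We shall show that $-\mathbb I$ is attainable.

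\medskip\noindent\emph{Step 1: flow past a disc.}
Let $\Sigma=\{y_1=0,\ y_2^2+y_3^2\le1\}$. We claim that there is a coefficient $b_0$, even in $y_1$ and vanishing in $B_2$, such that the one--sided derivatives of $Y=V[\Sigma,b_0]$ at the centre of the disc satisfy
\begin{equation}\label{p3}
\partial_1Y(0\pm)=(\ell_1,\pm\ell_2,\pm\ell_3),\qquad\ell_1\neq0 .
\end{equation}
The form of \eqref{p3} follows from the reflection symmetry, so only $\ell_1\ne0$ is at issue.

For a field $X$ with $\LL X=0$ in $B_2$, put $X^\sharp=X+W$, where $W\in\HH$ solves $\LL W=0$ off $\Sigma$ and $W=-X$ on $\Sigma$. Let $\ell(X)$ be the mean of the two values $\partial_1X_1^\sharp(0\pm)$. The functional $\ell$ is linear, bounded by $C\sup_{B_{3/2}}|X|$, and invariant under all isometries of the disc. Also $\ell(y_1e_1)=1$. Therefore $\ell$ vanishes on constants, and
\[
\ell(Ay)=(1-\vartheta)A_{11}+\vartheta\tr A
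\]
for some $\vartheta\in\R$.

Let $Y_0=V[\Sigma,0]=e_3+O(|y|^{-1})$. For $b_0=t\beta$ we have $Y=(e_3-t\,\Gamma*(\beta Y))^\sharp$, whence
\[
\ell_1=-t\int\beta(z)j(z)\,dz+O(t^2),\qquad j(z)=\ell\big(\Gamma(\cdot-z)Y_0(z)\big).
\]
The function $j$ is continuous for $|z|>2$ and even in $z_1$. By Taylor's formula,
\[
j(z)=-(1-\vartheta)\,\partial_1\Gamma_{13}(z)-\vartheta\,\partial_3\psi(z)+O(|z|^{-3}).
\]
The functions $\partial_1\Gamma_{13}=c_-z_3(|z|^2-3z_1^2)|z|^{-5}$ and $\partial_3\psi$ are homogeneous of degree $-2$ and linearly independent. So $j\not\equiv0$. Let $\beta$ be the indicator function of a small ball on which $j\ne0$ together with its mirror image, and take $t>0$ small. This proves \eqref{p3}.

\medskip\noindent\emph{Step 2: $e_1\otimes e_1$ is attainable.}
We replace the disc by a thin permeable layer, in which the tangential components decay faster than the normal one. Fix $k>0$ and put
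\[
\Sigma_\tau=\{|y_1|<\tau,\ y_2^2+y_3^2<1\},\qquad b_\tau=b_0+k^2\tau^{-2}1_{\Sigma_\tau},\qquad X^\tau=V[\emptyset,b_\tau].
\]
Comparison with a field vanishing in $B_2$ bounds the energy of $X^\tau$ uniformly in $\tau$. In particular
\[
\int_\Sigma|X^\tau|^2\le C\tau^{-1}\int_{\Sigma_\tau}|X^\tau|^2+C\tau\int|\nabla X^\tau|^2\to0 .
\]
Every weak limit thus vanishes on $\Sigma$ and solves the equation for $Y$ off $\Sigma$. Hence $X^\tau\rightharpoonup Y$.

In $B_1$ the coefficient $b_\tau$ is non--negative and depends only on $y_1$. Caccioppoli's inequality, applied repeatedly, bounds every derivative of $X^\tau$ with respect to $y_2,y_3$ in $W^{1,2}(B_{3/4})$, uniformly in $\tau$. With $I=[-\frac14,\frac14]$, the system can therefore be written as
\[
\nu_i\,\partial_1^2X_i^\tau-b_\tau X_i^\tau=R_i^\tau,\qquad\nu_1=\nu,\quad\nu_2=\nu_3=\mu,
\]
where $R^\tau$ is bounded in $L^2(I;C^1(I^2))$, the first variable being $y_1$. It follows that the functions $\partial_1X^\tau$ are bounded and uniformly H\"older continuous on each of the sets $I^3\cap\{\pm y_1\ge\tau\}$. Consequently,
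\[
\partial_1X^\tau(\pm\tau,\tau y_2,\tau y_3)\to\partial_1Y(0\pm)\quad\text{uniformly for }|y_2|,|y_3|\le1 .
\]

For fixed $y_2,y_3$, the components of $\tau^{-1}X^\tau(\tau y)$ thus solve Neumann problems for $\nu_i\partial_1^2-k^2$ on $(-1,1)$. The boundary data converge, and the right--hand sides are $O(\tau^{1/2})$ in $L^2$. So $\tau^{-1}X^\tau(\tau y)$ converges uniformly on $[-1,1]^3$ to
\[
\Xi^k(y)=\Big(\ell_1\frac{\sinh k_1y_1}{k_1\cosh k_1},\ \ell_2\frac{\cosh k_2y_1}{k_2\sinh k_2},\ \ell_3\frac{\cosh k_2y_1}{k_2\sinh k_2}\Big),\qquad k_1=\frac k{\sqrt\nu},\quad k_2=\frac k{\sqrt\mu},
\]
and the rescaled coefficient equals $k^2$ there. Since $\nu>\mu$,
\[
\ell_1^{-1}k^2\cosh k_1\ \Xi^k(y/k^2)\to y_1e_1\quad\text{locally uniformly as }k\to\infty .
\]
This second rescaling turns the coefficient into $k^{-2}$. Choosing $\tau=\tau(k)$ small enough, we see that $e_1\otimes e_1$ is attainable.

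\medskip\noindent\emph{Step 3: isotropization.}
Let $A$ be attainable through $(b_n,X_n)$. Add $\beta=t1_{B_1}$, $t>0$, to each $b_n$. By \eqref{p2} and interior regularity, the new fields converge locally uniformly to the unique solution $X\in Ay+\HH$ of $\LL X=t1_{B_1}X$. This field is odd and of class $C^1$. Rescaling at the origin and taking a diagonal sequence shows that $\mathcal T_tA:=\nabla X(0)$ is attainable.

The map $\mathcal T_t$ is linear, and $\mathcal T_t={\rm Id}-t\mathcal T+O(t^2)$, where $\mathcal TA=\nabla\big(\Gamma*(1_{B_1}Ay)\big)(0)$. Averaging over spheres gives
\[
\mathcal TA=2\pi\Big[\frac{c_+}3A-\frac{c_-}3\big(A^T+\tr A\,\mathbb I\big)+\frac{c_-}5\big(A+A^T+\tr A\,\mathbb I\big)\Big].
\]
The eigenvalues of $\mathcal T$ on multiples of $\mathbb I$, on symmetric traceless matrices and on antisymmetric matrices are, respectively,
\[
\frac1{6\nu}\ <\ \frac16\Big(\frac3{5\mu}+\frac2{5\nu}\Big)\ <\ \frac1{6\mu}.
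\]
Now $e^{-t\mathcal T}A=\lim_n(\mathcal T_{t/n})^nA$ is attainable, and $e^{t/(6\nu)}e^{-t\mathcal T}(e_1\otimes e_1)\to\mathbb I/3$ as $t\to\infty$. Hence $-\mathbb I$ is attainable.

Finally, take a sequence attaining $-\mathbb I$ and replace $b_n$ by zero in $B_1$. By \eqref{p2} the new fields still converge to $-y$, and the convergence is in $C^1(B_{1/2})$. For large $n$ they have a sink near the origin.
\end{proof}

\subsection{Construction of the hole}

We prove Proposition \ref{P1}. Put $K_0=\overline B_{1/2}$ and $\mathcal S=B_{1/2+d}\setminus K_0$. All modifications take place in the shell $\mathcal S$. We use two stability properties. First, $\sigma$ is continuous under weak convergence in $e_3+\HH$ of fields solving $\LL V=0$ outside $B_{3/4}$. Second, a sink persists under such convergence if the fields solve $\LL V=0$ in a fixed neighbourhood of it.

\medskip\noindent\emph{Step 1: the sign of $\sigma$.}
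The field $V_0=V[K_0,0]$ is even, so $\sigma(V_0)=0$. Let $J=\frac12(y_1,y_2,0)$, and let $J^\sharp\in J+\HH$ vanish on $K_0$ and solve $\LL J^\sharp=0$ outside $K_0$. For a symmetric coefficient $\beta$ supported in $\mathcal S$, write $V[K_0,t\beta]=V_0+W$. Since $\E(W,J^\sharp-J)=0$,
\[
\sigma(V_0+W)=-\av{\LL W,J}=-\av{\LL W,J^\sharp}=-t\int\beta\,V_0\cdot J^\sharp+O(t^2).
\]
The function $V_0\cdot J^\sharp$ is symmetric, odd, and real analytic outside $K_0$. With $M_0=\E(V_0,V_0)$, it equals $-\frac12M_0c_-r^2y_3|y|^{-3}+O(|y|^{-1})$ at infinity, so it does not vanish identically. It is therefore negative somewhere in $\mathcal S$. This yields a symmetric coefficient $b$, supported in finitely many small disjoint balls in $\mathcal S$, such that $V_1=V[K_0,b]$ has $\sigma(V_1)>0$.

\medskip\noindent\emph{Step 2: inserting the sink.}
By analyticity there is $y_0\in\mathcal S\setminus\supp b$, not lying on a mirror plane of $\mathcal G$, with $V_1(y_0)\ne0$. The field $X_*$ of Lemma \ref{L1} is nonzero, so its value at infinity is nonzero. After a rotation and multiplication by a positive number, that value is $V_1(y_0)$. Add to $b$ the function $t^{-2}b_*((y-y_0)/t)$ and its seven images under $\mathcal G$, and call the new minimizer $V_1+W_t$.

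As in \eqref{p2}, $\|\nabla W_t\|_{L^2}\le Ct^{1/2}$. Thus $\sigma$ stays positive for small $t$. Moreover $W_t(y_0+t\,\cdot)$ is bounded in $\HH$, so $(V_1+W_t)(y_0+t\,\cdot)$ converges locally to $X_*$, by uniqueness. Fixing a small $t$ and renaming, we have a symmetric coefficient $b$ supported in $\mathcal S$ such that $V[K_0,b]$ has $\sigma>0$ and a sink $y_*\in\mathcal S\setminus\supp b$.

\medskip\noindent\emph{Step 3: replacing $b$ by solid balls.}
This is the argument of \cite{CM}. Let $\Psi$ be the matrix field with columns in $\HH$ such that $\Psi=\mathbb I$ on $B_1$ and $\LL\Psi=0$ outside. The total mass of $-\LL\Psi$ is $M_1\mathbb I$ with $M_1>0$. For $z\in n^{-1}\mathbb Z^3$ off the mirror planes, let $Q_z$ be the cube of side $1/n$ centred at $z$. Place at $z$ a closed ball of radius $r_z=M_1^{-1}\int_{Q_z}b=O(n^{-3})$, whenever $r_z>0$. Let $K_n$ be the union of these balls and $K_0$. The fields $V_n=V[K_n,0]$ are symmetric and bounded in $e_3+\HH$.

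Take $\chi_0\in C_c^\infty(B_{1/2})$ equal to one near the origin and set
\[
\Psi_n(y)=\sum_z\chi_0(n(y-z))\,\Psi\big((y-z)/r_z\big).
\]
Since $|\nabla^j\Psi|\le C|y|^{-1-j}$, we have $\Psi_n\rightharpoonup0$ in $W^{1,2}$. Outside the small balls $\LL\Psi_n=g_n$, where the functions $g_n$ are uniformly bounded and $\int_{Q_z}g_n=M_1r_z\mathbb I$. Thus $g_n\to b\,\mathbb I$ weakly--$*$. For $\varphi\in C_c^\infty(\R^3\setminus K_0)$, the field $\varphi-\Psi_n\varphi$ vanishes on $K_n$. Using this and Rellich's theorem, we get
\[
\E(V_n,\varphi)=\E(V_n,\Psi_n\varphi)=\sum_j\E(\varphi_jV_n,\Psi_ne_j)+o(1)=-\int V_n\cdot g_n\varphi+o(1).
\]
Hence $V_n\rightharpoonup V[K_0,b]$. The balls stay away from $y_*$, so $K_n$ is trapping for large $n$.

\medskip\noindent\emph{Step 4: connecting the pieces.}
Fix such an $n$. Join each small ball in the wedge $\{0<y_2<y_1\}$ to $K_0$ by one smooth arc. Choose the arcs mutually disjoint and, apart from their endpoints, contained in the part of $\mathcal S\setminus K_n$ inside the wedge. Let them avoid the sink and its images and meet the spheres transversally. Reflect the arcs by $\mathcal G$, thicken them to thin tubes and round off the corners, symmetrically.

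The pieces are joined along a tree, so the resulting smooth body is diffeomorphic to a closed ball. Arcs have zero capacity. As the tubes shrink, the solutions of \eqref{i8} therefore converge weakly to $V_n$. Sufficiently thin tubes give the required hole. \qed

\section{Uniform estimates}\label{u}

From now on $K$ is a fixed smooth trapping hole, and $\alpha,p,m,f$ are as in Theorem \ref{T1}. We put
\[
F=mf,\qquad U=(1-\theta)F/M,\qquad0\le\theta\le\theta_0 .
\]
The number $\theta_0\le1/4$ will be chosen below, depending only on $K,\mu,\nu$.

\subsection{Scaling and linearization}

We look for $\ep$--periodic solutions of the form $\vr_\ep(x)=\vr(x/\ep^\alpha)$, $u_\ep(x)=\ep^{3-\alpha}v(x/\ep^\alpha)$. Set
\[
L=\ep^{1-\alpha},\qquad a=\ep^{2\alpha-3},\qquad\delta=aL=\ep^{\alpha-2},\qquad R=\delta^{-2/5}.
\]
We identify $\T=\R^3/L\mathbb Z^3$ with $[-L/2,L/2]^3$ and write $\av g$ for the mean of $g$ over $\T$. The problem becomes
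\begin{equation}\label{u1}
\begin{gathered}
\Div(\vr v)=0\ \text{ in }\T,\qquad\av\vr=m,\qquad v=0\ \text{ on }K,\\
\ep^3\Div(\vr v\otimes v)+a\nabla p(\vr)=\LL v+L^{-3}\vr fe_3\ \text{ in }\T\setminus K .
\end{gathered}
\end{equation}
Fix $s>15(\alpha-1)/(\alpha-2)$. As $2<\alpha\le3$, we have
\begin{equation}\label{u2}
\delta\to0,\qquad\ep^3\le a,\qquad L^{-2}=o(a),\qquad R^2=o(L),\qquad\delta R^2L^{3/s}\to0,\qquad R^{-3}=o(\delta).
\end{equation}

The density will be supported in two regions. The first is the trap $D_1$. It is the union of the images under $\mathcal G$ of a small ball $B(y_*,r_*)$ around a sink of $V$. We choose $r_*$ so that the distinct images have disjoint closures contained in $B_{3/4}\setminus K$, and
\begin{equation}\label{u3}
\Div V\le-c_0,\qquad V\cdot(y-y_*)\le-c_0|y-y_*|^2\qquad\text{in }B(y_*,r_*)
\end{equation}
with $c_0>0$. The second is the exterior of a channel, $D_2=\{y\in\T:r>R\}$. Let $D=D_1\cup D_2$. Let $D_1^0\subset D_1$ be the union of the concentric balls of radius $r_*/3$, and let $D_2^0=\{r>4R\}$.

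Next we fix truncation levels. Choose a constant $\vr_2^*\in(m,\vr_{\max})$ and define $\vr_1^*$ by
\[
a\,p(\vr_1^*)=Q:=2\nu\frac FM\max_{\overline D_1}|\Div V| .
\]
By \eqref{i3},
\begin{equation}\label{u4}
a\vr_1^*\to0 .
\end{equation}
A symmetric function $\tilde\vr$ is called \emph{admissible} if it vanishes outside $D$ and
\begin{equation}\label{u5}
0\le\tilde\vr\le\vr_j^*\ \text{ in }D_j,\qquad a\int_{D_1}p(\tilde\vr)\,|\Div V|=\theta F .
\end{equation}
For $N>0$, let $\mathcal K_N$ be the set of symmetric $\tilde v\in W^{1,s}(D;\R^3)$ such that
\[
\|\tilde v\|_{L^\infty(D)}\le N,\qquad\|\nabla\tilde v\|_{L^s(D_1)}\le N,\qquad\big\|(|\nabla\tilde v|-N|y|^{-2})_+\big\|_{L^s(D_2)}\le NaL^{3/s}.
\]
This set is convex and weakly compact.

Given an admissible $\tilde\vr$ and $\tilde v\in\mathcal K_N$, put
\[
q=a\,p(\tilde\vr),\qquad h=\tilde\vr\,\big(L^{-3}fe_3-\ep^3\tilde v\cdot\nabla\tilde v\big).
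\]
Let $v\in W^{1,2}(\T;\R^3)$ be the unique solution of
\begin{equation}\label{u6}
-\LL v+\nabla q=h-\av h+L^{-3}Fe_3\ \text{ in }\T\setminus K,\qquad v=0\ \text{ on }K .
\end{equation}
It is symmetric. The effective viscous flux $G=\nu\Div v-q$ satisfies
\begin{equation}\label{u7}
\Delta G=-\Div h\quad\text{in }\T\setminus K .
\end{equation}
Hence $G\in W^{1,s}_{\rm loc}(\T\setminus K)$, and $G$ is continuous on $\overline D$.

\begin{Proposition}\label{P2}
There is $\theta_0=\theta_0(K,\mu,\nu)>0$ such that, for $0\le\theta\le\theta_0$, some $N$ independent of $\ep$, and all small $\ep$, the solution of \eqref{u6} has the following properties.
\begin{enumerate}
\item[(i)] $v|_D\in\mathcal K_N$ and $\av{|v-Ue_3|^6}=o(1)$.
\item[(ii)] There are $\phi_j\in C_c^\infty(D_j)$, $j=1,2$, with $\phi_j=1$ on $D_j^0$, $\|\phi_j\|_{C^2}\le C_\ep$, and $v\cdot\nabla\phi_j\ge0$.
\item[(iii)] $G\ge-\frac34Q$ in $D_1$.
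\item[(iv)] There is $Z\in C^\infty(\overline D_2)$ with $\|Z\|_{L^\infty}=o(1)$, $\|Z\|_{C^2}\le C_\ep$, and
\[
G+\nu\,v\cdot\nabla Z\ge-a\av{1_{D_2}p(\tilde\vr)}-o(a)\quad\text{in }D_2 .
\]
\end{enumerate}
The symbols $o(\cdot)$ refer to $\ep\to0$. They and the constants $C_\ep$ are uniform with respect to $\tilde\vr$ and $\tilde v$.
\end{Proposition}

Property (ii) will keep the mass inside $D$, and (iii), (iv) will bound the density. The proof occupies the rest of this section. Constants denoted by $C$ depend neither on $\ep$ nor on $N$, while the terms $o(\cdot)$ may depend on $N$.

\subsection{Decomposition of the velocity}

Let $q_j=1_{D_j}q$ and $h_j=1_{D_j}h$. We write $v=w+z$, where $w$ is the solution with zero mean of
\[
-\LL w+\nabla q_2=h_2-\av{h_2}\quad\text{in all of }\T .
\]
The periodic Green matrix of $-\LL$ with zero mean has the form
\[
\Gamma_L(y)=\Gamma(y)+L^{-1}\Gamma^0(y/L),
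\]
with $\Gamma^0$ smooth in $(-1,1)^3$. In particular $|\nabla\Gamma_L|\le C|y|^{-2}$ on $\T$.

\medskip\noindent\emph{The field $w$.}
Split $w=w_q+w_h$ according to the two sources. Then $\nu\Div w_q=q_2-\av{q_2}$. Since $0\le q_2\le Ca$, the Calder\'on--Zygmund inequality gives $\|\nabla w_q\|_{L^s}\le CaL^{3/s}$. By the definition of $\mathcal K_N$,
\[
|h_2|\le C_N\big(a|y|^{-2}1_{\{|y|>R\}}+g\big),\qquad\|g\|_{L^s}\le C_N(L^{-3}+a^2)L^{3/s}.
\]
The convolution of $|y|^{-2}1_{\{|y|>R\}}$ with $|y|^{-2}$ is at most $C/R$, and $\||y|^{-2}\|_{L^{s'}(\T)}\le CL^{1-3/s}$. Hence
\[
\|\nabla w_h\|_{L^\infty}\le C_N(a/R+L^{-2}+a\delta)=o(a).
\]
Together with Morrey's inequality this gives
\begin{equation}\label{u8}
\|\nabla w\|_{L^s}\le CaL^{3/s},\qquad\|w\|_{L^\infty}\le C\delta,\qquad\nu\Div w=q_2-\av{q_2}+o(a).
\end{equation}
By symmetry, $w'=(w_1,w_2)$ vanishes on the axis $r=0$. So Morrey's inequality and \eqref{u2} also give
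\begin{equation}\label{u9}
|w'|\le CaL^{3/s}R=o\Big(\frac1{RL}\Big)\qquad\text{for }r\le4R .
\end{equation}

\medskip\noindent\emph{The field $z$ near the hole.}
By \eqref{u3}--\eqref{u5},
\begin{equation}\label{u10}
\|h_1\|_{L^s}=o(1),\qquad0\le q_1\le Q,\qquad\|q_1\|_{L^4}\le C_KF\theta^{1/4}.
\end{equation}
Here and below $C_K$ depends only on $K,\mu,\nu$. Using symmetry, define $\tilde F$ and $\tilde U$ by
\[
\tilde Fe_3=Fe_3-\int h_1,\qquad\tilde Ue_3=\av z .
\]
Then $\tilde F=F+o(1)$ and
\[
-\LL z+\nabla q_1=h_1+L^{-3}\tilde Fe_3\ \text{ in }\T\setminus K,\qquad z=-w\ \text{ on }K .
\]
If $\varphi\in W^{1,2}(\T)$ vanishes on $K$, the scale invariant Sobolev inequality and $|K|>0$ imply
\begin{equation}\label{u11}
|\av\varphi|+\|\varphi-\av\varphi\|_{L^6(\T)}\le C\|\nabla\varphi\|_{L^2(\T)} .
\end{equation}
Test the equation with $z+\chi_1w$, where $\chi_1\in C_c^\infty(B_2)$ equals one on $B_1$. As $\|\chi_1w\|_{W^{1,2}}=o(1)$, we obtain
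\begin{equation}\label{u12}
|\tilde U|+\|z-\tilde Ue_3\|_{L^6(\T)}+\|\nabla z\|_{L^2(\T)}\le C .
\end{equation}
The distribution $S=\LL z+L^{-3}\tilde Fe_3$ on $\T$ is supported in $K\cup\overline D_1$ and is bounded in $W^{-1,2}(B_2)$. Its total mass is $\tilde Fe_3$, and
\begin{equation}\label{u13}
z=\tilde Ue_3-\Gamma_L*S .
\end{equation}

Consider any sequence $\ep\to0$, with any $\tilde\vr,\tilde v$ as above. Along a subsequence, $\tilde U\to U_\infty$, $q_1\to q_\infty$ weakly--$*$, and $z\rightharpoonup z_\infty$ in $W^{1,2}_{\rm loc}$. The limit belongs to $U_\infty e_3+\HH$ and vanishes on $K$. It satisfies $\LL z_\infty=\nabla q_\infty$ outside $K$, and $\av{\LL z_\infty,e_3}=F$. From \eqref{p1} and \eqref{u5} we get the \emph{drag identity}
\begin{equation}\label{u14}
MU_\infty=\E(z_\infty,V)=\av{\LL z_\infty,e_3-V}=F+\int q_\infty\Div V=(1-\theta)F .
\end{equation}
Thus $U_\infty=U$. The difference $z_\infty-UV$ then lies in $\HH$ and vanishes on $K$, so $\mu\|\nabla(z_\infty-UV)\|_{L^2}\le C\|q_\infty\|_{L^2}$ with an absolute constant. Since the sequence was arbitrary,
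\[
\tilde U=U+o(1),\qquad\|z-UV\|_{L^2(B_2)}\le C_KF\theta^{1/4}+o(1).
\]

Now apply interior $W^{1,4}$ estimates near $\overline D_1$, first to $z-UV$ and then to $\nu\Div(z-UV)-q_1$, whose Laplacian is $-\Div h_1$. Put $\sigma_1=-\av{S,y_1e_1}$; up to $o(1)$, this is the integral of $z$ against the fixed test function $-\LL(\chi_1y_1e_1)$. Using \eqref{u8} and \eqref{u10}, we find
\begin{equation}\label{u15}
\|v-UV\|_{L^\infty(D_1)}+\|G-\nu U\Div V\|_{L^\infty(D_1)}+|\sigma_1-U\sigma(V)|\le C_KF\theta^{1/4}+o(1).
\end{equation}
The interior $W^{1,s}$ estimate gives $\|v\|_{W^{1,s}(D_1)}\le C$.

Since $U$ and $Q$ are comparable to $F$, we may fix $\theta_0=\theta_0(K,\mu,\nu)$ so small that, for small $\ep$, \eqref{u15} has three consequences. First, (iii) holds. Second,
\begin{equation}\label{u16}
\sigma_1\ge\tfrac12U\sigma(V)>0 .
\end{equation}
Third, by \eqref{u3}, $v\cdot(y-y_*)<0$ for $r_*/3\le|y-y_*|\le r_*$. The last property gives (ii) for $j=1$, with a fixed cut--off $\phi_1$ which is radial and non--increasing in each ball. We also require
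\begin{equation}\label{u17}
\theta_0F<Q\int_{D_1}|\Div V| ,
\end{equation}
a condition independent of $F$.

By \eqref{u13}, $|z|\le C$ and $|\nabla z|\le C|y|^{-2}$ in $D_2$. These bounds, the bound in $W^{1,s}(D_1)$ and \eqref{u8} have constants independent of $N$. Hence $v|_D\in\mathcal K_N$ if $N$ is fixed large enough and $\ep$ is then taken small. The second part of (i) follows from \eqref{u8} and \eqref{u12}.

\medskip\noindent\emph{The far field.}
The matrix of first moments of $S$ commutes with $\mathcal G$. It is therefore diagonal, with the first two entries equal to $-\sigma_1$. Expand the Kelvin part of \eqref{u13} by Taylor's formula and use $\sum_j\partial_j\Gamma e_j=\nabla\psi$. In $D_2$ this gives
\begin{equation}\label{u18}
\begin{gathered}
v=\tilde Ue_3+A_1+A_2+O(|y|^{-3})+W,\\
A_1=-\tilde F\,\Gamma e_3,\qquad A_2=-\sigma_1\nabla\psi+\sigma_2\,\partial_3\Gamma e_3,
\end{gathered}
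\end{equation}
with $|\sigma_1|+|\sigma_2|\le C$. The remainder $O(|y|^{-3})$ has gradient $O(|y|^{-4})$.

The field $W$ is the sum of $w$ and the contribution of $\Gamma^0$. That contribution is a symmetric field on the whole cube, of size $O(L^{-1})$ and with gradient $O(L^{-2})$. Its transverse part is thus $O(rL^{-2})$. By \eqref{u2}, \eqref{u8} and \eqref{u9},
\begin{gather}
|W|\le C\delta,\qquad|W'|=o\big(1/(RL)\big)\ \text{ for }r\le4R,\label{u19}\\
G/\nu=-\av{q_2}/\nu-\tilde F\partial_3\psi+\sigma_2\partial_3^2\psi+O(|y|^{-4})+o(a)\quad\text{in }D_2 .\label{u20}
\end{gather}

\subsection{The channel stays open}

We prove (ii) for $j=2$. Let $\chi$ be a radial cut--off at scale $L$, equal to one for $|y|\le L/8$ and to zero for $|y|\ge L/4$. Define the smooth $L$--periodic weight
\[
\omega(y_3)=c\Big(\frac{R\,\chi(y_3e_3)}{R^2+y_3^2}+\frac1L\Big),\qquad\int_{-L/2}^{L/2}\omega=1 .
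\]
The normalizing constant $c$ is bounded above and below. So
\begin{equation}\label{u21}
|y|^{-2}+\frac1{RL}\le C\,\frac\omega R\quad\text{in }D_2 .
\end{equation}

In the region $R\le r\le4R$ we correct the function $r$ so that it increases along the flow. Put
\[
\Phi_1=-\frac{\tilde Fc_-}{\tilde U}\,\frac r{|y|}.
\]
Then $\tilde U\partial_3\Phi_1+A_1\cdot\nabla r=0$, $|\nabla\Phi_1|\le C/|y|$, and $|\partial_3\Phi_1|\le CR/|y|^2$. By \eqref{u18},
\[
v\cdot\nabla(r+\chi\Phi_1)=g+o(\omega/R),\qquad g=\chi\,(A_2\cdot\nabla r+A_1\cdot\nabla\Phi_1).
\]
Indeed, the errors due to the cut--off are $O(R/L^2)$, and the higher order terms are $O(|y|^{-3})$. By \eqref{u19}, the terms containing $W$ are $O(\delta R|y|^{-2})+o(1/(RL))$. All are $o(\omega/R)$ by \eqref{u2} and \eqref{u21}.

The function $g$ depends only on $r$ and $y_3$, and $|g|+R|\partial_rg|\le C|y|^{-2}$. We integrate it in $y_3$. The term $A_1\cdot\nabla\Phi_1$ is odd in $y_3$, and the term containing $\sigma_2$ is a derivative in $y_3$. Therefore
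\[
\bar g(r):=\int_{-L/2}^{L/2}g\,dy_3=-\sigma_1\int_\R\partial_r\psi\,dy_3+O(L^{-1})=\frac{\sigma_1}{2\pi\nu r}+O(L^{-1}).
\]
Define the smooth periodic function
\[
\Phi_2=\frac1{\tilde U}\int_{-L/2}^{y_3}(\bar g\,\omega-g)\,dy_3 .
\]
It satisfies $|\Phi_2|\le C/R$, $|\partial_r\Phi_2|\le C/R^2$ and $|\partial_3\Phi_2|\le C\omega/R$. In our region $|v'|\le C\omega$ and $v_3=\tilde U+o(1)$. Hence $v\cdot\nabla\Phi_2=\bar g\omega-g+o(\omega/R)$.

For $\Phi=r+\chi\Phi_1+\Phi_2$ we conclude, using \eqref{u16}, that
\[
|\Phi-r|\le C,\qquad v\cdot\nabla\Phi=\Big(\frac{\sigma_1}{2\pi\nu r}+o(R^{-1})\Big)\omega>0\qquad\text{for }R\le r\le4R .
\]
Let $\beta$ be smooth and non--decreasing, with $\beta=0$ on $(-\infty,2]$ and $\beta=1$ on $[3,\infty)$. Then $\phi_2=\beta(\Phi/R)$, extended by one for $r>4R$, satisfies (ii).

\subsection{Compression outside the channel}

We prove (iv). The point is that the singular terms in \eqref{u20} are, to sufficient accuracy, derivatives along the flow.

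Put $Z_1=\tilde F\psi/\tilde U$. Since $\Gamma e_3\cdot y=(c_++c_-)y_3/|y|$, we have $A_1\cdot\nabla Z_1=k\,\partial_3|y|^{-2}$ with a bounded constant $k$. Put
\[
Z_2=-\big(k|y|^{-2}+\sigma_2\partial_3\psi\big)/\tilde U .
\]
By \eqref{u18}--\eqref{u20},
\[
G/\nu+v\cdot\nabla\big(\chi(Z_1+Z_2)\big)=-\av{q_2}/\nu+O\big(|y|^{-4}+\delta|y|^{-2}\big)+o(a)\quad\text{in }D_2 .
\]
Here the errors due to the cut--off are $O(L^{-2})=o(a)$. Since $\delta\le R^{-2}$, \eqref{u21} bounds the $O$--term by $C_1R^{-3}\omega$. Define the periodic function
\[
Z_3=\frac{2C_1}{\tilde UR^3}\int_{-L/2}^{y_3}\Big(\omega-\frac1L\Big)dy_3 .
\]
As $\tilde U/2\le v_3\le2\tilde U$ in $D_2$,
\[
v\cdot\nabla Z_3\ge C_1R^{-3}\omega-4C_1R^{-3}L^{-1}.
\]
The last term is $o(\delta/L)=o(a)$ by \eqref{u2}. Hence $Z=\chi(Z_1+Z_2)+Z_3$, which is $O(1/R)$, satisfies (iv). Proposition \ref{P2} is proved. \qed

\section{Asymptotic limit}\label{a}

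We now solve \eqref{u1} for a fixed small $\ep$, by means of an artificial diffusion $\kappa>0$, and then let $\ep\to0$. Constants $C_\ep$ do not depend on $\kappa$.

\subsection{The regularized problem}

Fix nonzero symmetric functions $0\le\zeta_j\in C_c^\infty(D_j^0)$. For $\tilde v\in\mathcal K_N$, consider
\[
-\kappa\Delta n_j+\Div(n_j\tilde v)=\zeta_j\ \text{ in }D_j,\qquad n_j=0\ \text{ on }\partial D_j .
\]
The adjoint operator $-\kappa\Delta-\tilde v\cdot\nabla$ obeys the maximum principle. By the Fredholm alternative, duality and elliptic regularity \cite[Chapters 8, 9]{GT}, there is a unique solution $n_j\in W^{2,s}(D_j)$. It is symmetric and positive in $D_j$. It depends continuously in $W^{1,2}_0(D_j)$ on $\tilde v\in C(\overline D)$.

Put $\vr_j=\lambda_jn_j$, extended by zero, and
\[
\tilde\vr=\min(\vr_1,\vr_1^*)+\min(\vr_2,\vr_2^*).
\]
The number $\lambda_1\ge0$ is determined by the integral condition in \eqref{u5}. This is possible by \eqref{u17}: the integral is a continuous strictly increasing function of $\lambda_1$, with range $[0,Q\int_{D_1}|\Div V|)$. The number $\lambda_2>0$ is determined by
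\[
\av{\min(\vr_1,\vr_1^*)+\vr_2}=m ,
\]
which is possible because $\vr_1^*=o(1/a)=o(L^3)$. Both numbers depend continuously on $n_1,n_2$.

The function $\tilde\vr$ is admissible. So \eqref{u6} defines a map $\tilde v\mapsto v|_D$ of $\mathcal K_N$ into itself. If a sequence of fields $\tilde v$ converges weakly in $W^{1,s}(D)$, it converges uniformly. Then $\tilde\vr$ and $q$ converge boundedly in measure, and $h$ converges weakly in $L^s$. The map is therefore weakly continuous, and it has a fixed point by the Schauder--Tychonoff theorem. At the fixed point,
\begin{equation}\label{a1}
-\kappa\Delta\vr_j+\Div(\vr_jv)=\lambda_j\zeta_j\ \text{ in }D_j,\qquad\vr_j=0\ \text{ on }\partial D_j .
\end{equation}

\subsection{Bounds on the density}

Test \eqref{a1} with $\phi_j$. By Proposition \ref{P2}(ii),
\begin{equation}\label{a2}
\lambda_j\int\zeta_j=-\kappa\int\vr_j\Delta\phi_j-\int\vr_j\,v\cdot\nabla\phi_j\le C_\ep\,\kappa\max\vr_j .
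\end{equation}
Set $Z=0$ in $D_1$. The function $\xi=\vr_je^{-Z}$ satisfies
\[
-\kappa\Delta\xi+(v-2\kappa\nabla Z)\cdot\nabla\xi=\lambda_j\zeta_je^{-Z}-\xi\big(\Div v+v\cdot\nabla Z-\kappa\Delta Z-\kappa|\nabla Z|^2\big).
\]
The right--hand side is continuous in $D_j$, because $\nu\Div v=G+a\,p(\tilde\vr)$. Unless $\vr_j\equiv0$, the function $\xi$ attains a positive maximum at a point $x_j\in D_j$. By the strong maximum principle, the right--hand side cannot be negative at $x_j$. With \eqref{a2} this gives
\begin{equation}\label{a3}
a\,p(\tilde\vr)+G+\nu\,v\cdot\nabla Z\le C_\ep\kappa\quad\text{at }x_j .
\end{equation}

For $j=1$, Proposition \ref{P2}(iii) yields $a\,p(\tilde\vr(x_1))\le\frac34Q+C_\ep\kappa<Q$ for small $\kappa$. Hence $\vr_1<\vr_1^*$ everywhere.

For $j=2$, take $\kappa$ so small that $C_\ep\kappa\le\ep a$. Proposition \ref{P2}(iv) yields
\begin{equation}\label{a4}
p(\tilde\vr(x_2))\le\av{1_{D_2}p(\tilde\vr)}+o(1).
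\end{equation}
Fix $m_1\in(m,\vr_2^*)$. Since $\av{\vr_2}\le m$, Chebyshev's inequality gives
\[
\av{1_{D_2}p(\tilde\vr)}\le p(m_1)+\frac m{m_1}\big(p(\vr_2^*)-p(m_1)\big)<p(\vr_2^*).
\]
So $\vr_2(x_2)\le m_2$ for a constant $m_2<\vr_2^*$ independent of $\ep$ and $\kappa$. Consequently, for small $\ep$,
\begin{equation}\label{a5}
\vr_2\le e^{2\|Z\|_\infty}\vr_2(x_2)<\vr_2^*.
\end{equation}

Both truncations are thus inactive: $\tilde\vr=\vr_1+\vr_2$ and $\av{\tilde\vr}=m$. Moreover, \eqref{a4}, \eqref{a5} and the uniform continuity of $p$ on $[0,\vr_2^*]$ show that
\begin{equation}\label{a6}
p(\vr_2)\le\av{p(\vr_2)}+o(1)\quad\text{in }\T,
\end{equation}
uniformly for small $\kappa$.

\subsection{Vanishing diffusion and strong convergence of the density}

Denote the fixed point by $(\vr^\kappa,v^\kappa)$, with $\vr^\kappa=\vr_1+\vr_2$, and let $\kappa\to0$. Along a subsequence, $\vr^\kappa\to\vr$ and $p(\vr^\kappa)\to\overline p$ weakly--$*$ in $L^\infty$. Also $v^\kappa\to v$ weakly in $W^{1,2}(\T)$ and in $W^{1,s}(D)$, and uniformly on $\overline D$. By \eqref{u7}, $G^\kappa\to G=\nu\Div v-a\overline p$ strongly in $L^2(D)$.

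The boundary flux $-\kappa\partial_n\vr_j$ is non--negative. Its integral equals $\lambda_j\int\zeta_j$, which is at most $C_\ep\kappa$ by \eqref{a2}. Multiplying \eqref{a1} by any $\phi\in C^2(\T)$, we therefore get
\[
\Big|\int_\T\vr^\kappa v^\kappa\cdot\nabla\phi\Big|\le C_\ep\kappa\|\phi\|_{C^2}.
\]
Thus $\Div(\vr v)=0$ in $\mathcal D'(\T)$. Since $\vr$ is bounded and $v\in W^{1,2}$, this equation can be renormalized \cite{DL}. Integration gives $\int(\vr b'(\vr)-b(\vr))\Div v=0$ for $b\in C^1$. The functions $\vr b'-b$ are dense in the continuous functions on a compact interval, so
\begin{equation}\label{a7}
\int_\T\beta(\vr)\Div v=0\qquad\text{for all }\beta\in C[0,\vr_{\max}).
\end{equation}

Next, test \eqref{a1} with $\log(1+\vr_j/\kappa)$ and drop the non--negative diffusion term:
\[
\int_{D_j}\big(\vr_j-\kappa\log(1+\vr_j/\kappa)\big)\Div v^\kappa\le\lambda_j\int\zeta_j\log(1+\vr_j/\kappa).
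\]
It follows that $\int\vr^\kappa\Div v^\kappa\le C_\ep\kappa|\log\kappa|$. Using \eqref{a7} with $\beta(\vr)=\vr$, we obtain
\[
\limsup_{\kappa\to0}\ a\int\vr^\kappa p(\vr^\kappa)\le-\int\vr\,G=a\int\vr\,\overline p .
\]
Hence $\int(p(\vr^\kappa)-p(\vr))(\vr^\kappa-\vr)\to0$. As $p$ is strictly increasing, $\vr^\kappa\to\vr$ in measure and $\overline p=p(\vr)$.

We may now pass to the limit in \eqref{u6}. The weak limit of $h$ is
\[
L^{-3}\vr fe_3-\ep^3\vr v\cdot\nabla v=L^{-3}\vr fe_3-\ep^3\Div(\vr v\otimes v).
\]
Its mean is $L^{-3}Fe_3$, so the last two terms in \eqref{u6} cancel. Thus $(\vr,v)$ solves \eqref{u1}.

Finally, $v$ is an admissible test function in \eqref{u1}, because $p(\vr)$ and $\vr v\otimes v$ are bounded. The pressure term vanishes by \eqref{a7}, and the convective term by the continuity equation. After scaling back we have a stationary weak solution $(\vr_\ep,u_\ep)$ of mass $m$, with $\vr_\ep\le\max(\vr_1^*,\vr_2^*)<\vr_{\max}$ and with equality in \eqref{i7}.

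\subsection{The limit $\ep\to0$}

The estimate $\av{|v-Ue_3|^6}=o(1)$ of Proposition \ref{P2}(i) survives the limit $\kappa\to0$. It says exactly that $\ep^{\alpha-3}u_\ep\to Ue_3$ in $L^6(\Omega)$.

Write again $\vr_j=1_{D_j}\vr$. The trap has fixed volume, $p(\vr_1)\le Q/a$, and $\vr_1=o(1/a)$. Since $a^{-2}L^{-3}=\ep^{3-\alpha}\le1$,
\begin{equation}\label{a8}
\av{\vr_1^2}+\av{\vr_1p(\vr_1)}+\av{p(\vr_1)^t}\to0\qquad\text{for }1\le t<2 .
\end{equation}
The function $P$ extends continuously by $P(0)=0$, and $0\le P(\vr)\le\vr p(\vr)/m$ for $\vr\ge m$. So $\av{|P(\vr_1)|}\to0$ as well.

Inequality \eqref{a6} also survives the limit $\kappa\to0$. It implies
\[
\big\langle|p(\vr_2)-\av{p(\vr_2)}|\big\rangle\to0 .
\]
We know that $0\le\vr_2\le\vr_2^*$, that $p^{-1}$ is uniformly continuous on $[0,p(\vr_2^*)]$, and that $\av{\vr_2}\to m$. Hence $\av{|\vr_2-m|}\to0$. Together with \eqref{a8} and the boundedness of $\vr_2$, this gives the asserted convergence of $\vr_\ep$, $p(\vr_\ep)$ and $P(\vr_\ep)$.

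If $\alpha=3$, the energy equality bounds $u_\ep$ in $W^{1,2}(\Omega)$, which gives the weak convergence. With $K$ taken from Proposition \ref{P1}, Theorem \ref{T1} is proved. \qed

\subsection{The largest limit velocity}

We close by showing that, among periodic solutions, the right endpoint in \eqref{i9} is sharp. Moreover, under the pressure bound satisfied by our solutions, it cannot be reached without vacuum.

\begin{Proposition}
Let $K$ be trapping, $2<\alpha\le3$ and $f>0$. Let $(\vr_\ep,u_\ep)$ be $\ep$--periodic stationary weak solutions of mass $m$, with $\vr_\ep$ bounded in $L^{6/5}(\Omega)$. Put $U_\ep=\ep^{\alpha-3}\int_\Omega u_\ep\cdot e_3$. Then $\limsup MU_\ep\le mf$.

If $MU_\ep\to mf$ and $\ep^{2\alpha-3}p(\vr_\ep)$ is bounded in $L^\infty(\Omega)$, then for small $\ep$ the density $\vr_\ep$ vanishes on a non--empty open subset of $\Omega_\ep$.
\end{Proposition}

\begin{proof}
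In the variables of \eqref{u1}, the energy inequality and \eqref{u11} give
\[
\E(v,v)\le f\av{\vr v_3}\le FU_\ep+CL^{-1/2}\|\nabla v\|_{L^2(\T)} .
\]
By \eqref{u11} again, $\av v$ and $\|\nabla v\|_{L^2}$ are bounded. Along a subsequence $\av v\to c$, and $v$ converges locally weakly to a field $v_\infty\in c+\HH$ vanishing on $K$, with $\E(v_\infty,v_\infty)\le Fc_3$. By \eqref{p1},
\[
0\le\E(v_\infty-c_3V,v_\infty-c_3V)\le c_3(F-Mc_3).
\]
Thus $Mc_3\le F$, and equality forces $v_\infty=c_3V$.

Under the additional hypothesis, $a\,p(\vr)$ and $\ep^3\vr$ are bounded. Interior estimates bound $v$ near $\overline D_1$, first in $W^{1,3}$ and then in $W^{1,4}$. So $v\to(F/M)V$ uniformly on $D_1$. By \eqref{u3}, for small $\ep$ we have $v\cdot\nabla\phi_1>0$ wherever $\nabla\phi_1\neq0$. Since $\int\vr\,v\cdot\nabla\phi_1=0$, the density vanishes a.e.\ on that set.
\end{proof}

\begin{thebibliography}{99}

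\bibitem{A1} G.~Allaire. Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes. I. \emph{Arch. Rational Mech. Anal.}, 113, 209--259, 1990.

\bibitem{A2} G.~Allaire. Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes. II. \emph{Arch. Rational Mech. Anal.}, 113, 261--298, 1990.

\bibitem{BO} P.~Bella and F.~Oschmann. Homogenization and low Mach number limit of compressible Navier--Stokes equations in critically perforated domains. arXiv:2104.05578.

\bibitem{CM} D.~Cioranescu and F.~Murat. Un terme \'etrange venu d'ailleurs. In \emph{Coll\`ege de France Seminar, Vol. II}, Res. Notes in Math. 60, 98--138. Pitman, 1982.

\bibitem{DFL} L.~Diening, E.~Feireisl and Y.~Lu. The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier--Stokes system. \emph{ESAIM Control Optim. Calc. Var.}, 23, 851--868, 2017.

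\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98, 511--547, 1989.

\bibitem{Er} R.~Erban. On the static--limit solutions to the Navier--Stokes equations of compressible flow. \emph{J. Math. Fluid Mech.}, 3, 393--408, 2001.

\bibitem{FL} E.~Feireisl and Y.~Lu. Homogenization of stationary Navier--Stokes equations in domains with tiny holes. \emph{J. Math. Fluid Mech.}, 17, 381--392, 2015.

\bibitem{FLS} E.~Feireisl, Y.~Lu and Y.~Sun. Homogenization of a non--homogeneous heat conducting fluid. arXiv preprint, April 2018.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Second edition, Springer, 1983.

\bibitem{HKS} R.~M. H\"ofer, K.~Kowalczyk and S.~Schwarzacher. Darcy's law as low Mach and homogenization limit of a compressible fluid in perforated domains. \emph{Math. Models Methods Appl. Sci.}, 31, 1787--1819, 2021.

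\bibitem{Ji} W.~Jing. Layer potentials for Lam\'e systems and homogenization of perforated elastic medium with clamped holes. arXiv:2007.03333.

\bibitem{Li} P.-L. Lions. \emph{Mathematical topics in fluid mechanics, Vol. 2, Compressible models}. Oxford University Press, 1998.

\bibitem{Lu} Y.~Lu. Homogenization of the steady compressible Navier--Stokes equations in perforated domains with large holes. arXiv:2612.21857.

\bibitem{LS} Y.~Lu and S.~Schwarzacher. Homogenization of the compressible Navier--Stokes equations in domains with very tiny holes. \emph{J. Differential Equations}, 265, 1371--1406, 2018.

\bibitem{Ma} N.~Masmoudi. Homogenization of the compressible Navier--Stokes equations in a porous medium. \emph{ESAIM Control Optim. Calc. Var.}, 8, 885--906, 2002.

\bibitem{MP} P.~B. Mucha and M.~Pokorn\'y. On a new approach to the issue of existence and regularity for the steady compressible Navier--Stokes equations. \emph{Nonlinearity}, 19, 1747--1768, 2006.

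\bibitem{OP} F.~Oschmann and M.~Pokorn\'y. Homogenization of the unsteady compressible Navier--Stokes equations for adiabatic exponent $\gamma>3$. arXiv:2302.13789.

\bibitem{OW} F.~Oschmann and F.~Wendt. Homogenization of a relaxed compressible viscous two--phase fluid model in a domain with very tiny holes. arXiv:2608.17560.

\bibitem{PW} J.~Pan and L.~Wang. Quantitative critical homogenization of a three--dimensional non--homogeneous thermoviscous fluid in perforated domains. arXiv:2609.30034.

\end{thebibliography}

\end{document}
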